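\documentclass[11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The geometric polyharmonic heat flow of large order]{Convergence thresholds for the geometric polyharmonic heat flow of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed surfaces in $\R^3$ moving with normal speed $(-1)^{p+1}\Delta^pH$. McCoy, Parkins, Wheeler and Wheeler proved convergence to a round sphere when $\|A^o\|_2^2$ is initially below an unspecified constant depending on $p$. Their proof rests on the monotonicity of $\|A^o\|_2^2$, which we show can fail at energies of order $(3/10)^p$. We prove convergence far beyond that range. There is an absolute constant $\varepsilon>0$ such that, for every $p$, the condition $\|A^o\|_2^2\le\varepsilon p^{-4/5}$ is sufficient. If the isoperimetric deficit is at most $p^{-2}$, then the order-independent condition $\|A^o\|_2^2\le\varepsilon$ is sufficient. The proof uses a spectral cluster estimate on nearly umbilic surfaces, an $L^1$-in-time bound for the speed, and the persistence of a gap in the spectrum of the evolving Laplacian.
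\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kuwert and Sch\"atzle \cite{KS} showed that the Willmore flow takes every closed surface whose tracefree curvature is small in $L^2$ to a round sphere. The same conclusion was reached for surface diffusion by Wheeler \cite{W}, for its sixth-order analogue by McCoy, Parkins and Wheeler \cite{MPW}, and recently for the analogues of all even orders by McCoy, Parkins, Wheeler and Wheeler \cite{MPWW}. Plane curves were treated by Parkins and Wheeler \cite{PW}, under smallness conditions on both the oscillation of curvature and the isoperimetric defect.

This article is about the way in which the smallness condition for surfaces depends on the order. Let $\Sigma$ be a closed connected surface, let $p\ge1$ be an integer, and let $f:\Sigma\times[0,T)\to\R^3$ be the maximal smooth solution of the geometric polyharmonic heat flow
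\begin{equation}\tag{GPHF}\label{flow}
\partial_tf=V\nu,\qquad V=(-1)^{p+1}\Delta^pH,
\end{equation}
starting from a smooth immersion $f_0$. Here $\nu$ is the outer normal, and $H=2$ on the unit sphere. We use the scale-invariant quantities
\[
E=\int_\Sigma|A^o|^2\,d\mu,\qquad I=\frac{|\Sigma|}{(36\pi\Vol^2)^{1/3}}-1,
\]
the umbilic energy and the isoperimetric deficit. Their initial values are $E_0$ and $I_0$.

By \cite[Theorem 8]{MPWW}, the flow converges to a round sphere if $E_0\le\varepsilon_1(p)$. No lower bound for $\varepsilon_1(p)$ is given there. The constant is chosen so small that $E$ is nonincreasing \cite[Theorem 28]{MPWW}, and this forces it to be exponentially small.

\begin{proposition}[Failure of monotonicity]\label{P:example}
There is a constant $C$ such that, for every sufficiently large $p$, some smooth embedded sphere has $E_0\le C(3/10)^p$ and $\frac{d}{dt}E|_{t=0}>0$.
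\end{proposition}

To go further we replace repeated integration by parts with the spectral calculus of the evolving Laplacian. Put $L=-\Delta$ and $\Lambda=L^{1/2}$, so that $V=-L^pH$. The \emph{frequencies} of a function are the eigenvalues of $\Lambda$ that occur in its eigenfunction expansion. Our basic tool is the following estimate, whose constant does not depend on any pointwise curvature bound.

\begin{theorem}[Spectral cluster estimate]\label{T:cluster}
There are absolute constants $\varepsilon_*>0$ and $C$ with the following property. Let $f:\Sigma\to\R^3$ satisfy $E\le\varepsilon_*$ and $\Vol=4\pi/3$. If $k\ge1$ and $w$ has frequencies in $[k-1,k]$, then
\[
\|w\|_\infty^2+k^{-2}\|\nabla w\|_\infty^2\le Ck\|w\|_2^2,
\qquad
\int_\Sigma|\psi|w^2\,d\mu\le C\|\psi\|_{W^{1,1}}\|w\|_2^2
\]
for every $\psi\in W^{1,1}(\Sigma)$.
\end{theorem}

The $L^\infty$ bound is classical for smooth metrics (see \cite{So}), and Smith \cite{Sm} proved it for Lipschitz metrics. We combine the energy flux method used for Lipschitz metrics (see \cite[Section 2]{KST}) with the $W^{2,1}$ bound of M\"uller and \v{S}ver\'ak \cite{MS} for the conformal factor.

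In the linear approximation, the flow has removed the frequencies above $\sigma$ by the time $\sigma^{-2p-2}$. The next result controls the nonlinear flow during this period, although $E$ need not be monotone.

\begin{theorem}[Lifespan and smoothing, uniformly in the order]\label{T:life}
There are absolute constants $c_0,\eta_0>0$ with the following property. Let $p\ge2$, and let $\delta,\sigma>0$ satisfy
\begin{equation}\label{eta}
\delta\sigma\ge1,\qquad \eta:=\Big(1+\frac p\sigma\Big)\,\delta\,\big(\delta+\sigma^{-1/2}\big)\le\eta_0.
\end{equation}
If $\Vol=4\pi/3$ and $E_0\le c_0\delta^2$, then $T>\sigma^{-2p-2}$, and
\[
E\le2c_0\delta^2,\qquad\|\Lambda^pH\|_2^2\le\delta^2t^{-\frac p{p+1}}\qquad\text{for }0<t\le\sigma^{-2p-2}.
\]
\end{theorem}

\subsection{Convergence to a round sphere}

We apply Theorem \ref{T:life} with $\sigma$ a small multiple of $I_0^{-1/2}$. At later times the monotonicity of $I$ does two things. It keeps a gap open at $\sigma$ in the spectrum of $\Lambda$, which prevents the frequencies above $\sigma$ from returning. It also controls the energy carried by the frequencies below $\sigma$. This leads to the main result.

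\begin{theorem}[Global existence and exponential convergence]\label{T:main}
There is an absolute constant $\varepsilon_0>0$ such that the following holds for every $p\ge1$. If
\begin{equation}\label{hyp}
E_0\le\varepsilon_0\qquad\text{and}\qquad p^2E_0I_0\big(E_0+\sqrt{I_0}\,\big)\le\varepsilon_0,
\end{equation}
then the solution of \eqref{flow} exists for all time and converges exponentially in $C^\infty$, up to reparametrisation, to a round sphere enclosing the same volume as $f_0$.

In particular, there is an absolute constant $\varepsilon>0$ such that this conclusion holds in each of the following cases:
\begin{enumerate}
\item[(a)] $E_0\le\varepsilon\,p^{-4/5}$;
\item[(b)] $E_0\le\varepsilon$ and $I_0\le p^{-2}$.
\end{enumerate}
\end{theorem}

Case (a) is \cite[Theorem 8]{MPWW} with a polynomial threshold in place of an exponentially small one. Case (b) contains, for every $p$, surfaces whose energy exceeds a fixed positive constant. Indeed, a bump of fixed shape and size $r$ on the unit sphere has deficit $O(r^2)$, while its energy has a positive limit as $r\to0$.

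\begin{remark}
We have not been able to decide whether the second condition in \eqref{hyp} can be removed, and we do not claim that the exponent $4/5$ is optimal. The condition enters our proof for the following reason. The flow acts on frequency windows of width about $\sigma/p$ near $\sigma$, and Theorem \ref{T:cluster} gains nothing from windows of width less than one.
\end{remark}

\section{Preliminaries}

The letters $C$ and $c$ denote positive absolute constants. \emph{They never depend on $p$.} Integrals without a specified domain are over $\Sigma$ with respect to $d\mu$, and $\ip\cdot\cdot$ is the $L^2(d\mu)$ inner product. We normalise $\Vol=4\pi/3$, write $\bar H$ for the average of $H$, and set
\[
h=H-\bar H,\qquad b=|A^o|+|h|,\qquad S_m=\|\Lambda^mh\|_2^2 .
\]
We often use the log-convexity of $m\mapsto\|\Lambda^mw\|_2$. For example, if $S_0\le\delta^2$ and $S_n\le\delta^2\omega^{2n}$, then $S_m\le\delta^2\omega^{2m}$ for $0\le m\le n$.

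Let $E\le\varepsilon_*$, with $\varepsilon_*$ small. By Gauss--Bonnet and \cite{LY}, $f$ is an embedded sphere and $E=\frac12\int H^2-8\pi$. By De Lellis and M\"uller \cite{DM1,DM2} (see also \cite{LS}), after a translation it has a conformal parametrisation over the round sphere $(\Sph,g_0)$ with
\begin{equation}\label{DM}
g=e^{2u}g_0,\qquad\|f-\mathrm{id}\|_{W^{2,2}}+\|u\|_\infty+\|A-g\|_2\le C\sqrt E .
\end{equation}
Those papers normalise the area, which changes the scale only by a factor $1+O(\sqrt E)$. Since $L=-e^{-2u}\Delta_{g_0}$, the first positive eigenvalue of $L$ is at least $1$. For the same reason the following inequalities, for $w$ of mean zero, carry over from the round sphere:
\begin{equation}\label{GN}
\|w\|_4^2\le C\|w\|_2\|\nabla w\|_2,\quad
\|\nabla w\|_4^2\le C\|\nabla w\|_2\|Lw\|_2,\quad
\|w\|_\infty^2\le C\|w\|_2\|Lw\|_2 .
\end{equation}
The bound for $I$ in the next lemma is due to R\"oger and Sch\"atzle \cite{RS}.

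\begin{lemma}\label{L:static}
There is an absolute constant $C_0\ge1$ such that, if $E\le\varepsilon_*$, then $|\bar H|\le3$ and
\[
S_0+I\le C_0E,\qquad E\le C(S_0+I),\qquad E\le CS_1,\qquad\|b\|_4^4\le CES_1 .
\]
\end{lemma}

\begin{proof}
From \eqref{DM} we get $|\bar H|\le3$, $S_0\le CE$, $I\le C\sqrt E$ and $\|f\cdot\nu-1\|_2^2\le CE$. The identities $\int Hf\cdot\nu=8\pi(1+I)$ and $\int f\cdot\nu=4\pi$ then give $\bar H=2(1+I)+O(\sqrt{S_0E})$. Hence
\[
E=\tfrac12S_0+2\pi(1+I)\bar H^2-8\pi=\tfrac12S_0+8\pi\big((1+I)^3-1\big)+O(\sqrt{S_0E}),
\]
which proves the first two inequalities. The Codazzi equation reads $\operatorname{div}_{g_0}A^o=\frac12e^{2u}dH$. Tracefree symmetric tensors on the round sphere satisfy $\|\nabla B\|_2^2+2\|B\|_2^2=2\|\operatorname{div}B\|_2^2$. So $A^o$ and $h$ have $W^{1,2}(g_0)$ norm at most $CS_1^{1/2}$. The last two inequalities follow from this and Ladyzhenskaya's inequality.
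\end{proof}

For $\delta^2\le\varepsilon_*$, we call $f$ \emph{$\delta$-round} if $C_0E\le\delta^2$. In that case
\begin{equation}\label{round}
S_0\le\delta^2,\qquad|A|\le C(1+b),\qquad\|b\|_2\le2\delta,\qquad\|b\|_4^2\le C\delta S_1^{1/2}.
\end{equation}
Given a reference frequency $\omega\ge1$, we write
\[
M=\omega^{-2}L,\qquad[w]_\omega=|w|+\omega^{-1}|\nabla w| .
\]

\section{Evolution equations for spectral quantities}

Along \eqref{flow} we have $\partial_tg=2VA$, $\partial_td\mu=VH\,d\mu$ and $\partial_tH=LV-|A|^2V$. Thus the volume is constant, and
\begin{equation}\label{Edot}
\dot I=-\frac{S_p}{4\pi},\qquad\dot E=-S_{p+1}-\int VH|A^o|^2 .
\end{equation}
Differentiating $\ip{Lw}v=\int\nabla w\cdot\nabla v$ for fixed $w$ and $v$ gives
\begin{equation}\label{Ldot}
\ip{\dot Lw}v=-\int V\big(2A^o(\nabla w,\nabla v)+H\,(Lw)\,v\big).
\end{equation}
On a $\delta$-round surface it follows that
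\begin{equation}\label{Lbound}
\omega^{-2}|\ip{\dot Lw}v|\le C\int|V|(1+b)\big([w]_\omega+|Mw|\big)[v]_\omega .
\end{equation}

\begin{lemma}\label{L:evol}
For a smooth time-dependent function $w$,
\[
\frac d{dt}\|\Lambda^pw\|_2^2=2\ip{L^pw}{\partial_tw}-\cT(w),
\]
where
\[
\cT(w)=2\sum_{\substack{i+j=p-1\\ i,j\ge0}}\int VA^o(\nabla L^iw,\nabla L^jw)+\sum_{\substack{i+j=p\\ i,j\ge1}}\int VH\,L^iw\,L^jw .
\]
\end{lemma}

\begin{proof}
The derivative of $\ip{L^pw}w$ is
\[
2\ip{L^pw}{\partial_tw}+\sum_{i+j=p-1}\ip{\dot LL^iw}{L^jw}+\int VHwL^pw .
\]
Insert \eqref{Ldot}. The term containing $H$ with $j=0$ cancels the last integral.
\end{proof}

We also differentiate spectral cut-offs. Let $\varphi$ be smooth, and constant for large arguments. At a given time let $L\phi_j=\alpha_j\phi_j$ be an orthonormal eigenbasis. The Daleckii--Krein formula states that
\begin{equation}\label{DK}
\ip{(\partial_t\varphi(L))\phi_j}{\phi_l}=\frac{\varphi(\alpha_l)-\varphi(\alpha_j)}{\alpha_l-\alpha_j}\,\ip{\dot L\phi_j}{\phi_l},
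\end{equation}
where the quotient means $\varphi'(\alpha_j)$ if $\alpha_l=\alpha_j$. For resolvents this is the identity $\partial_t(L-\zeta)^{-1}=-(L-\zeta)^{-1}\dot L(L-\zeta)^{-1}$, and the Helffer--Sj\"ostrand formula gives the general case.

Suppose that $w$ has frequencies in $[0,\omega)$ and $z$ has frequencies in $[\omega,\infty)$. Define
\[
\cB(w,z)=\sum_{i\ge0}\ip{\dot LL^iw}{L^{-i-1}z}.
\]
Expanding $(\alpha_l-\alpha_j)^{-1}$ in \eqref{DK} as a geometric series, we find
\begin{equation}\label{off}
\ip{(\partial_t\varphi(L))w}z=\cB(w,\varphi(L)z)\qquad\text{if }\varphi(L)w=0 .
\end{equation}
By \eqref{Lbound},
\begin{equation}\label{Bbound}
|\cB(w,z)|\le C\sum_{i\ge0}\int|V|(1+b)W_iZ_i,\qquad
W_i=[M^iw]_\omega+|M^{i+1}w|,\quad Z_i=[M^{-i-1}z]_\omega .
\end{equation}

The next lemma reduces our theorems to a priori estimates. It is the only place where we use results of \cite{MPWW}. Their dependence on $p$ is harmless here.

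\begin{lemma}[Continuation]\label{L:cont}
If $E\le\varepsilon_*$ and $S_1$ is bounded on $[0,T)$, then $T=\infty$ and the flow converges exponentially in $C^\infty$ to a unit sphere.
\end{lemma}

\begin{proof}
By Lemma \ref{L:static}, $\|A\|_4$ is bounded. Simon's bound $\mu(f^{-1}(B_r(x)))\le Cr^2$ \cite{Si} then shows that $\int_{f^{-1}(B_r(x))}|A|^2\to0$ as $r\to0$, uniformly in $x$ and $t$.

The lifespan theorem and interior estimates \cite[Theorems 4 and 32]{MPWW} give positive constants $\epsilon,\tau,K$, depending on $m$ and $p$, with the following property. If these integrals are at most $\epsilon$ for all $x$ at time $t$, then $T>t+\tau r^{2p+2}$, and $|\nabla^mA|\le Kr^{-m-1}$ at time $t+\tau r^{2p+2}$. Hence $T=\infty$, and each derivative of $A$ is bounded uniformly in time.

Since $I\le CE\le CS_1\le CS_p$, \eqref{Edot} shows that $I$ and $\int_t^\infty S_p$ decay exponentially. As $\dot S_p$ is bounded, $S_p$ and $E$ decay exponentially too. By interpolation, so do all derivatives of $A^o$ and $V$. Integrating the equations for $g$ and $f$ in time gives exponential convergence in $C^\infty$ to an umbilic immersion enclosing volume $4\pi/3$.
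\end{proof}

\section{High order spectral inequalities}

In this section $f$ is $\delta$-round. We use Theorem \ref{T:cluster}, which is proved in the Appendix.

\begin{lemma}\label{L:window}
Let $\omega\ge1$. Let $w$ have frequencies in $[0,\omega]$, and let $z$ have frequencies in $[\omega,\infty)$.
\begin{enumerate}
\item[(i)] If the frequencies of $w$ lie in $[(1-\gamma)\omega,\omega]$, then $\|[w]_\omega\|_\infty\le C\omega(\gamma+\omega^{-1})^{1/2}\|w\|_2$.
\item[(ii)] For $s\ge1$, $\|\Lambda^sw\|_\infty\le C\omega^{s+1}(s^{-1}+\omega^{-1})^{1/2}\|w\|_2$.
\item[(iii)] For $n\ge1$,
\[
\sum_{i=0}^n\|[M^iw]_\omega\|_\infty^2\le C\Big(1+\frac n\omega\Big)\omega^2\|w\|_2^2,\qquad
\sum_{i=1}^n\|[M^{-i}z]_\omega\|_\infty^2\le C\Big(1+\frac n\omega\Big)\|\nabla z\|_2^2 .
\]
If $\Lambda$ has no eigenvalue in $(\omega-\frac14,\omega+\frac14)$, the factors $1+n/\omega$ may be omitted.
\end{enumerate}
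\end{lemma}

\begin{proof}
For integers $0\le j\le\omega$, let $a_j$ be the $L^2$ norm of the part of $w$ whose frequencies have distance in $[j,j+1)$ from $\omega$. Theorem \ref{T:cluster} gives
\[
\|[M^{s/2}w]_\omega\|_\infty\le C\omega^{1/2}\sum_je^{-sj/\omega}a_j\qquad(s\ge0).
\]
Parts (i) and (ii) follow by Cauchy--Schwarz. For (iii), Hilbert's inequality gives
\[
\sum_{i\ge0}\Big(\sum_{1\le j\le\omega}e^{-ij/\omega}a_j\Big)^2\le C\omega\sum_{j,l\ge1}\frac{a_ja_l}{j+l}\le C\omega\|w\|_2^2 .
\]
The window $j=0$ contributes at most $C(n+1)\omega a_0^2$ to the sum in (iii). If there is a gap, this window acquires a factor $e^{-i/(4\omega)}$ and contributes at most $C\omega^2a_0^2$. This proves the assertions about $w$.

The part of $z$ with frequencies in $[\omega,2\omega)$ is treated in the same way, using $(1+j/\omega)^{-2i}\le e^{-ij/\omega}$. For $l\ge1$, (i) shows that the part with frequencies in $[2^l\omega,2^{l+1}\omega)$ contributes at most $C2^l4^{-il}\|\nabla z\|_2$ to $\|[M^{-i}z]_\omega\|_\infty$. This is summable over $i,l\ge1$.
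\end{proof}

\begin{lemma}\label{L:cubic}
If $\omega\ge1$, $\|w\|_2\le a$ and $\|\Lambda^{2p+1}w\|_2\le a\omega^{2p+1}$, then
\[
|\cT(w)|\le C\Big(1+\frac p\omega\Big)\big(\delta+\omega^{-1/2}\big)a^2\omega^{2p+2}\|V\|_2 .
\]
\end{lemma}

\begin{proof}
Put $X_i=[M^iw]_\omega$ and $X=\sum_{i=0}^{p-1}X_i^2$. Then
\[
|\cT(w)|\le C\omega^{2p}\int|V|(1+b)X\le C\omega^{2p}\|V\|_2\big(\|X\|_2+\delta\|X\|_\infty\big).
\]
Split $w=w^-+w^+$ at the frequency $\omega$, and apply Lemma \ref{L:window}(iii) to $w^-$ and $z=M^pw^+$. This gives
\[
\|X\|_\infty\le\sum_i\|X_i\|_\infty^2\le C(1+p/\omega)\omega^2a^2 .
\]
By log-convexity, $\sum_i\|X_i\|_2^2\le4pa^2\le4(1+p/\omega)\omega a^2$. Hence
\[
\|X\|_2\le\sum_i\|X_i\|_\infty\|X_i\|_2\le C(1+p/\omega)\omega^{3/2}a^2 .\qedhere
\]
\end{proof}

\section{Proof of the uniform lifespan theorem}

Throughout this section $p\ge2$, and \eqref{eta} holds with $\eta_0$ sufficiently small. Set
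\[
\lambda(t)=t^{-\frac1{2p+2}},\qquad t_*=\sigma^{-2p-2},\qquad\theta=\frac1p+\frac1\sigma,\qquad\kappa=p\theta=1+\frac p\sigma .
\]
Then $\lambda\ge\sigma$ on $(0,t_*]$, and
\begin{equation}\label{param}
\sigma^{-2}\le\delta^2\le\kappa\delta^2\le\eta,\qquad\sqrt{p\kappa}\,/\sigma\le\kappa\sigma^{-1/2}.
\end{equation}
In the next three lemmas we assume that the flow is $\delta$-round on $[0,t_1]$, where $t_1<T$ and $t_1\le t_*$.

\begin{lemma}[Smoothing]\label{L:smooth}
On $(0,t_1]$ we have $\dot S_p\le-S_{2p+1}+\delta^2\sigma^{4p+2}$, and $S_m\le\delta^2\lambda^{2m}$ for $0\le m\le p$.
\end{lemma}

\begin{proof}
Lemma \ref{L:evol} gives $\dot S_p=-2S_{2p+1}+2\int|A|^2V^2-\cT(h)$. Define $\omega\ge\sigma$ by
\[
\delta^2\omega^{4p+2}=\max\{S_{2p+1},\delta^2\sigma^{4p+2}\}.
\]
By log-convexity, \eqref{GN} and \eqref{round}, we have $\|V\|_2\le\delta\omega^{2p}$, $\|V\|_4^2\le C\delta^2\omega^{4p+1}$ and $\|b\|_4^2\le C\delta^2\omega$. Together with Lemma \ref{L:cubic}, this yields
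\[
2\int|A|^2V^2+|\cT(h)|\le C(\sigma^{-2}+\delta^2+\eta)\,\delta^2\omega^{4p+2}\le\delta^2\omega^{4p+2}.
\]
Thus $\dot S_p\le-2S_{2p+1}+\max\{S_{2p+1},\delta^2\sigma^{4p+2}\}$, which implies the first claim.

Write $S_p=\delta^2y^{2p}$. Log-convexity gives $S_{2p+1}\ge\delta^2y^{4p+2}$. Whenever $y\ge\sigma$ we therefore have $\dot S_p\le-\delta^2y^{4p+2}$, and hence $\frac d{dt}y^{-2p-2}\ge1$. If $y(t)>\sigma$, it follows that $y>\sigma$ on $[0,t]$ and that $y(t)^{-2p-2}\ge t$. So $y\le\lambda$ in all cases. Log-convexity gives the bounds for $m<p$.
\end{proof}

The main step is a maximal regularity estimate in $L^1$ with respect to time. As in the linear theory in Besov spaces, it is proved one frequency band at a time. Here the bands have relative width about $1/p$, and they move with the metric.

\begin{lemma}[Integral bound for the speed]\label{L:length}
For $0\le t\le t_1$,
\[
\int_0^t\|V\|_\infty\,ds\le C\theta^{1/2}\int_0^t\lambda^pS_{p+1}^{1/2}\,ds .
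\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty((\frac12,2))$ with $\chi\ge0$ and $\sum_{n\in\mathbb Z}\chi(2^{-n}y)=1$ for $y>0$. Put
\[
\omega_n=2^{\frac n{2p+2}},\qquad\chi_n=\chi(2^{-n}L^{p+1}),\qquad x_n=\|\chi_nh\|_2,\qquad e_n=\chi_nh/x_n,
\]
with $e_n=0$ if $x_n=0$. Let $N=N(t)$ be the least integer with $2^Nt\ge1$, so that $\omega_{N-1}<\lambda\le\omega_N$. If $n\ge N$ and $e$ has frequencies in $[\omega_{n-1},\omega_{n+1}]$, Lemma \ref{L:window}(i) gives
\begin{equation}\label{band}
\|[e]_{\omega_n}\|_\infty\le C\theta^{1/2}\omega_n\|e\|_2 .
\end{equation}
The functions $x_n$ are Lipschitz. By the equation for $H$, for almost every time,
\begin{equation}\label{ode}
\dot x_n\le-2^{n-1}x_n+R_n,\qquad
R_n=\big\langle-\chi_n(|A|^2V)+\tfrac12VH\chi_nh+\dot\chi_nh,\ e_n\big\rangle .
\end{equation}
We claim that
\begin{equation}\label{forcing}
\theta^{1/2}\sum_{n\ge N}\omega_n^{-1}|R_n|\le C\eta^{1/2}\|V\|_\infty .
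\end{equation}
Steps 1--3 prove this at a fixed time. It is enough to treat finite sums. Changing the signs of the $e_n$, we may assume $R_n\ge0$.

\emph{Step 1: the term containing $|A|^2$.} We have $\sum_{n\ge N}\omega_n^{-2}\le Cp\lambda^{-2}$, and $\|A\|_4^2\le C(1+\delta^2\lambda)$ by Lemma \ref{L:smooth}. By Cauchy--Schwarz and $\sum_n\chi_n^2\le1$, this term contributes at most
\[
C\kappa^{1/2}(\lambda^{-1}+\delta^2)\|V\|_\infty\le C\eta^{1/2}\|V\|_\infty .
\]

\emph{Step 2: frequencies of $h$ near or above the $n$th band.} Let $h_n^+$ be the part of $h$ with frequencies greater than $\omega_{n-2}$. Since $p\ge2$, Lemma \ref{L:smooth} gives
\begin{equation}\label{tail}
\omega_n^{-s}\|\Lambda^sh_n^+\|_2\le\delta(\lambda/\omega_{n-2})^p\le2\delta\,2^{-(n-N)/3}\qquad(n\ge N,\ 0\le s\le2).
\end{equation}
Write $\chi_n=\varphi(\omega_n^{-2}L)$ with $\varphi(x)=\chi(x_+^{p+1})$. The support of $\varphi$ has length at most $C/p$, while $|\varphi'|\le Cp$ and $|\varphi''|\le Cp^2$. Hence $\varphi'(x)=\int_\R e^{\mathrm i\tau x}\psi(\tau)\,d\tau$, where $\|\psi\|_1\le C\|\varphi'\|_2^{1/2}\|\varphi''\|_2^{1/2}\le Cp$. Consequently
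\[
\frac{\varphi(x)-\varphi(y)}{x-y}=\int_0^1\!\!\int_\R e^{\mathrm i\tau sx}e^{\mathrm i\tau(1-s)y}\psi(\tau)\,d\tau\,ds .
\]
Insert this into \eqref{DK}. The exponentials become unitary functions of $L$, which preserve \eqref{band} and \eqref{tail}. So \eqref{Lbound} gives
\[
|\ip{\dot\chi_nh_n^+}{e_n}|\le Cp\|V\|_\infty\big(1+\delta\theta^{1/2}\omega_n\big)\,\delta\,2^{-(n-N)/3}.
\]
The term $\ip{VH\chi_nh}{e_n}$ obeys the same bound, because $x_n\le\|h_n^+\|_2$. By \eqref{param}, these terms contribute to \eqref{forcing} at most
\[
C\delta\big(\sqrt{p\kappa}/\sigma+\kappa\delta\big)\|V\|_\infty\le C\eta\|V\|_\infty .
\]

\emph{Step 3: frequencies of $h$ below the $n$th band.} Put $w_N=h-h_N^+$, and $w_m=h_{m-1}^+-h_m^+$ for $m>N$. Then $h-h_n^+=\sum_{m=N}^nw_m$, and $\sum_m\|w_m\|_2\le C\delta$ by \eqref{tail}. By \eqref{off}, the remaining contribution to \eqref{forcing} equals
\[
\sum_{m\ge N}\cB(w_m,z_m),\qquad z_m=\theta^{1/2}\sum_{n\ge m}\omega_n^{-1}\chi_ne_n .
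\]
It therefore suffices to prove
\begin{equation}\label{Bm}
|\cB(w_m,z_m)|\le C\kappa\big(\delta+\sigma^{-1/2}\big)\|V\|_\infty\|w_m\|_2 .
\end{equation}

We use \eqref{Bbound} with $\omega=\omega_{m-1}\ge\sigma/2$. Let $\ell_i=1+p/(i+1)$. Almost orthogonality of the bands and \eqref{band} give, respectively,
\begin{align*}
\|Z_i\|_2^2&\le C\theta\omega^{-2}\sum_{n\ge m}(\omega/\omega_{n-1})^{4i+4}\le C\theta\omega^{-2}\ell_i,\\
\|Z_i\|_\infty&\le C\theta\sum_{n\ge m}(\omega/\omega_{n-1})^{2i+1}\le C\theta\ell_i .
\end{align*}
Hence $\|Z_i\|_4\le C\omega^{-1/2}(\theta\ell_i)^{3/4}$.

For $\gamma=1,\frac12,\frac14,\dots$, consider the part of $w_m$ with frequencies in $[(1-\gamma)\omega,(1-\frac\gamma2)\omega)$. Let $a_\gamma$ be its $L^2$ norm, and let $W_{i,\gamma}$ be the corresponding function in \eqref{Bbound}. The frequencies of $w_m$ are at most $\omega_{m-2}$, so only $\gamma\ge c/p$ occur. In particular $\gamma+\omega^{-1}\le C\kappa\gamma$. Using Lemma \ref{L:window}(i), we obtain
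\[
\|W_{i,\gamma}\|_2\le Ce^{-i\gamma}a_\gamma,\qquad\|W_{i,\gamma}\|_\infty\le C\omega(\kappa\gamma)^{1/2}e^{-i\gamma}a_\gamma .
\]
For these $\gamma$ and $s\in\{\frac12,\frac34\}$ we have $\sum_ie^{-i\gamma}\ell_i^s\le Cp^s\gamma^{s-1}$. Thus $Q_\gamma=\sum_iW_{i,\gamma}Z_i$ satisfies
\[
\|Q_\gamma\|_1\le C\kappa(\kappa\omega^2\gamma)^{-1/2}a_\gamma,\qquad
\|Q_\gamma\|_4\le C\kappa(\kappa\omega^2\gamma)^{1/4}a_\gamma .
\]
By interpolation, $\|Q_\gamma\|_{4/3}\le C\kappa(\kappa\omega^2\gamma)^{-1/4}a_\gamma$. Therefore
\[
\int Q_\gamma Q_{\gamma'}\le C\kappa^2(\gamma/\gamma')^{1/4}a_\gamma a_{\gamma'}\qquad(\gamma\le\gamma').
\]
Summing over dyadic $\gamma,\gamma'\ge c/p$, we conclude that
\[
\Big\|\sum_\gamma Q_\gamma\Big\|_2\le C\kappa\|w_m\|_2,\qquad
\Big\|\sum_\gamma Q_\gamma\Big\|_1\le C\frac{\sqrt{p\kappa}}\sigma\|w_m\|_2 .
\]
With \eqref{Bbound}, \eqref{round} and \eqref{param}, this proves \eqref{Bm} and hence \eqref{forcing}.

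\emph{Step 4: integration in time.} Let $\beta_n(s)=\min\{1,(2^ns-1)_+\}$. Then $\beta_n(s)=0$ for $n<N(s)$ and $\beta_n(s)=1$ for $n>N(s)$, while $\beta_n'=2^n$ on the interval where $N=n$. Multiply \eqref{ode} by $2\theta^{1/2}\omega_n^{-1}\beta_n$, integrate over $[0,t]$, and sum over $n$. By \eqref{forcing},
\begin{equation}\label{integrated}
\int_0^t\theta^{1/2}\sum_{n>N}\omega_n^{-1}2^nx_n\,ds
\le\int_0^t\Big(2\theta^{1/2}\omega_N^{-1}2^Nx_N+C\eta^{1/2}\|V\|_\infty\Big)ds .
\end{equation}
Since $x_N\le\omega_{N-1}^{-p-1}S_{p+1}^{1/2}$, we have $\omega_N^{-1}2^Nx_N\le C\lambda^pS_{p+1}^{1/2}$.

For $n>N$, \eqref{band} gives $\|\chi_nV\|_\infty\le C\theta^{1/2}\omega_n^{-1}2^nx_n$. The rest of the speed has the form $\sum_{n\le N}\chi_nV=\Lambda^{p-1}w$, where $\|w\|_2^2\le S_{p+1}$ and $w$ has frequencies at most $\omega_{N+1}$. Since $\omega_{N+1}^p\le2\lambda^p$, Lemma \ref{L:window}(ii) bounds its supremum by $C\theta^{1/2}\lambda^pS_{p+1}^{1/2}$. Combining these bounds with \eqref{integrated}, and absorbing $C\eta^{1/2}\int_0^t\|V\|_\infty\,ds$, proves the lemma.
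\end{proof}

\begin{lemma}[Almost monotonicity of the energy]\label{L:energy}
We have $E(t_1)\le E_0+C\eta\delta^2$.
\end{lemma}

\begin{proof}
Put $\Gamma=\int_0^{t_1}S_{p+1}\,dt$ and $J=\int_0^{t_1}\|V\|_\infty(1+S_1^{1/2})\,dt$. By \eqref{round},
\[
\int|H||A^o|^2\le3E+\|h\|_2\|b\|_4^2\le C\delta^2(1+S_1^{1/2}).
\]
So \eqref{Edot} gives
\begin{equation}\label{EJ}
E(t_1)+\Gamma\le E_0+C\delta^2J .
\end{equation}
It remains to show that $J\le C\eta$.

We estimate $S_1$ backwards in time. Its evolution equation is
\[
\dot S_1=-2S_{p+2}+\bar H^2S_{p+1}-2\int V\big(|A|^2-\tfrac12\bar H^2\big)Lh-2\int VA^o(\nabla h,\nabla h).
\]
Here $\||A|^2-\frac12\bar H^2\|_2\le C\delta(1+S_1^{1/2})$ and $\|Lh\|_2\le\delta\lambda^2$. Using \eqref{GN} for the last integral, we get
\[
(-\dot S_1)_+\le2S_{p+2}+C\delta^2\lambda^2\|V\|_\infty(1+S_1^{1/2}).
\]
The function $S^*(t)=S_1(t_1)+\int_t^{t_1}(-\dot S_1)_+\,ds$ is a nonincreasing majorant of $S_1$. Note that $\lambda^{2p}\,dt=(p+1)\,d(\lambda^{-2})$. Integration by parts and Lemma \ref{L:smooth} give
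\begin{equation}\label{U}
U:=\int_0^{t_1}S^*\,d(\lambda^{-2})\le\delta^2+2\int_0^{t_1}\lambda^{-2}S_{p+2}\,dt+C\delta^2J .
\end{equation}
Splitting the spectrum at $\lambda$ and at $\lambda/4$, respectively, shows that
\[
\lambda^{-2}S_{p+2}\le S_{p+1}+\lambda^{-2p}S_{2p+1},\qquad
\lambda^2S_p\le16S_{p+1}+16^{1-p}\lambda^{2p}S_1 .
\]
Multiply the differential inequality of Lemma \ref{L:smooth} by $\lambda^{-2p}=t^{p/(p+1)}$ and integrate. Since $t_1\le t_*$,
\[
\int_0^{t_1}\lambda^{-2p}S_{2p+1}\,dt\le\delta^2+\frac p{p+1}\int_0^{t_1}\lambda^2S_p\,dt\le\delta^2+16\Gamma+p\,16^{1-p}U .
\]
As $p\,16^{1-p}\le\frac18$, the last term can be absorbed in \eqref{U}. With \eqref{EJ} we obtain $\Gamma+U\le C\delta^2(1+J)$.

Lemma \ref{L:length} holds for every upper limit of integration. It therefore remains true when both integrands are multiplied by a nonnegative nonincreasing weight. Taking the weight $1+\sqrt{S^*}$ and applying Cauchy--Schwarz, we find
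\[
J\le C\kappa^{1/2}\Gamma^{1/2}(\sigma^{-2}+U)^{1/2}\le C\kappa^{1/2}\delta^2(1+J)\le C\eta(1+J).
\]
Hence $J\le C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:life}]
Take $c_0=1/(4C_0)$, so that $\delta$-roundness means $E\le4c_0\delta^2$. For small $\eta_0$, Lemma \ref{L:energy} improves this to $E\le2c_0\delta^2$. By continuity, this bound and Lemma \ref{L:smooth} hold for all $t\le t_*$ with $t<T$. If $T\le t_*$, then $S_1$ is bounded on $[0,T)$, which contradicts Lemma \ref{L:cont}.
\end{proof}

\section{The spectral gap and global analysis of the flow}

In this section $d>0$ is a sufficiently small absolute constant, $p\ge2$, and $\sigma\ge1/d$ is an integer. We consider surfaces for which
\begin{equation}\label{late}
f\text{ is $d$-round},\qquad S_p\le3d^2\sigma^{2p},\qquad\sigma\sqrt I\le d^2 .
\end{equation}
By log-convexity, \eqref{GN} and \eqref{round}, such surfaces satisfy
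\begin{equation}\label{late2}
S_1\le3d^2\sigma^2,\qquad\|h\|_\infty\le Cd\sigma,\qquad\|b\|_4^2\le Cd^2\sigma .
\end{equation}

\begin{lemma}\label{L:iso}
If \eqref{late} holds, then $C_0E\le d^2/2$.
\end{lemma}

\begin{proof}
We may assume $I>0$. Let $s=\sqrt I/(d\sigma)\le\sigma^{-2}$ and $\tilde f=f-sh\nu$. By \eqref{late2}, $s\|h\|_\infty\le1$ and $S_1+\int(1+|A|^2)h^2\le Cd^2\sigma^2$. With $K$ the Gauss curvature, it follows that
\begin{align*}
\operatorname{Area}(\tilde f)&\le\frac12\int|\nabla\tilde f|^2=4\pi(1+I)-sS_0+\frac{s^2}2\int\big(|\nabla h|^2+|A|^2h^2\big)\le4\pi-sS_0+CI,\\
\Vol(\tilde f)&=\frac{4\pi}3+\frac{s^2}2\int Hh^2-\frac{s^3}3\int Kh^3\ge\frac{4\pi}3-CI .
\end{align*}
The isoperimetric inequality holds for the signed volume of any smooth map $\Sph\to\R^3$, by the sharp Sobolev inequality applied to the winding number. It gives $\operatorname{Area}(\tilde f)\ge4\pi-CI$. Thus $S_0\le CI/s\le Cd^3$, and Lemma \ref{L:static} gives $E\le Cd^3$.
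\end{proof}

\begin{lemma}[Persistence of the gap]\label{L:gap}
If \eqref{late} holds, then $\Lambda$ has no eigenvalue in $(\sigma-\frac14,\sigma+\frac14)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the enclosed region. By the strong quantitative isoperimetric inequality of Fusco and Julin \cite[Theorem 1.1]{FJ}, the origin can be chosen so that
\[
|\Omega\,\triangle\,B_1|+\|z\|_2\le C\sqrt I,\qquad z:=\nu-f/|f| .
\]
By \eqref{DM}, $\Omega$ lies between two concentric balls of radii $1\pm Cd$. Their centre is therefore within $Cd$ of the origin, and $\big||f|-1\big|\le Cd$. Next, $|\nabla z|\le C(1+b)$, so \eqref{late2} and the Gagliardo--Nirenberg inequality give
\[
\|z\|_\infty\le C\|z\|_2^{1/3}\|z\|_{W^{1,4}}^{2/3}\le C(\sigma\sqrt I)^{1/3}\le Cd^{2/3}.
\]
The radial projection to $\Sph$ is thus a local diffeomorphism, and hence a diffeomorphism. So the surface is a graph $\{e^{\rho(x)}x:x\in\Sph\}$, with $\|\rho\|_{C^1}\le Cd^{2/3}$ and $\|\nabla\rho\|_2\le C\sqrt I$. The function $e^{3\rho}-1$ has mean zero on $\Sph$, so $\|\rho\|_{W^{1,2}}\le C\sqrt I$.

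For $0\le s\le1$, the graph of $s\rho$ has fundamental forms
\[
g_s=e^{2s\rho}(g_0+s^2d\rho\otimes d\rho),\qquad
A_s=\frac{e^{s\rho}}{\sqrt{1+s^2|\nabla\rho|^2}}\big(e^{-2s\rho}g_s-s\nabla^2\rho\big),
\]
where derivatives are taken in $g_0$. The case $s=1$ and \eqref{DM} give $\|\nabla^2\rho\|_2\le Cd$. Hence all these graphs have $E\le Cd^2$. Their volumes are close to $4\pi/3$, so Theorem \ref{T:cluster} applies to them after a bounded rescaling.

The metrics $g_s$ are analytic in $s$, so their eigenvalues $k(s)^2$ and normalised eigenfunctions $\phi$ form analytic branches \cite[Chapter VII]{Ka}. We differentiate the Rayleigh quotient, whose numerator does not depend on the conformal factor $e^{2s\rho}$. For $k\ge1$, Theorem \ref{T:cluster} gives
\[
\Big|\frac d{ds}k^2\Big|\le C\int|\nabla\rho|^2\big(|\nabla\phi|^2+k^2\phi^2\big)+Ck^2\int|\rho|\phi^2\le C\big(k^3I+k^2\sqrt I\big).
\]
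Thus $|k'|\le Cd^2$ while $|k-\sigma|\le1$. At $s=0$ the frequencies are the numbers $\sqrt{l(l+1)}$, which have distance more than $0.4$ from the integer $\sigma$. For small $d$, no branch reaches $(\sigma-\frac14,\sigma+\frac14)$.
\end{proof}

Let $P$ be the projection onto the frequencies above $\sigma$, and put $D=\|\Lambda^pPh\|_2^2$.

\begin{lemma}[Barrier for high frequencies]\label{L:barrier}
Suppose that \eqref{late} holds along the flow on a time interval. Then $\dot D<0$ at every time in this interval at which $D\ge d^2\sigma^{2p}$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:gap}, $P=\varphi(L)$ for a fixed smooth function $\varphi$. Put $w=Ph$, $V^+=PV=-L^pw$ and $Y=\|\nabla V^+\|_2$. Lemma \ref{L:evol} and \eqref{off} give
\[
\dot D=-2Y^2+2\int|A|^2VV^+-2\cB(h-w,V^+)-\cT(w).
\]
If $D\ge d^2\sigma^{2p}$, then $\|V^+\|_2\ge d\sigma^{2p}\ge\|V-V^+\|_2$. Hence
\[
\|V\|_2\le2\|V^+\|_2\le2Y/\sigma,\qquad\|\nabla V\|_2\le2Y .
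\]
We show that each of the last three terms in $\dot D$ is at most $CdY^2$ in absolute value.

By \eqref{GN} and \eqref{late2}, $\int|A|^2|V||V^+|\le C(\sigma^{-2}+d^2)Y^2$.

For $\cB$ we use \eqref{Bbound} with $\omega=\sigma$. The gap and Lemma \ref{L:window}(iii) give
\[
\sum_i\|W_i\|_2^2\le C\sigma d^2,\qquad\sum_i\|W_i\|_\infty^2\le C\sigma^2d^2,\qquad\sum_i\|Z_i\|_\infty^2\le CY^2 .
\]
Hence $|\cB(h-w,V^+)|\le C\|V\|_2(\sigma^{1/2}d+\sigma d^2)Y\le CdY^2$.

Finally, let $a=\|w\|_2$ and define $\omega\ge\sigma$ by $Y=a\omega^{2p+1}$. Then $\|V\|_2\le2a\omega^{2p}$, and Lemma \ref{L:cubic} gives $|\cT(w)|\le C(1+p/\sigma)aY^2$. The gap compensates for the factor $1+p/\sigma$, because
\[
a\le\big(\sigma+\tfrac14\big)^{-p}S_p^{1/2}\le2d\Big(1+\frac1{4\sigma}\Big)^{-p}\le\frac{8d}{1+p/\sigma}.
\]
Altogether, $\dot D\le-(2-Cd)Y^2<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
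For $p=1$, the conclusion holds whenever $E_0$ is below an absolute constant, by \cite{W}. Let $p\ge2$. We may assume $I_0>0$, since otherwise $f_0$ is a round sphere. With $d$ fixed as above, set
\[
\sigma=\big\lfloor d^2I_0^{-1/2}\big\rfloor,\qquad\delta=2d^{-2}(C_0E_0)^{1/2}.
\]
Recall that $I_0\le C_0E_0$. For small $\varepsilon_0$ we therefore have $\delta\sigma\ge1$, $\delta\le d/2$ and $E_0\le c_0\delta^2$. In particular $\sigma\ge1/d$. By \eqref{hyp},
\[
\eta\le C\big(1+p\sqrt{I_0}\big)\sqrt{E_0}\,\big(\sqrt{E_0}+I_0^{1/4}\big)\le C\sqrt{\varepsilon_0}\le\eta_0 .
\]
Theorem \ref{T:life} shows that $T>t_*=\sigma^{-2p-2}$. It also shows that $C_0E\le d^2/4$ and $S_p\le d^2\sigma^{2p}/4$ at time $t_*$.

The last condition in \eqref{late} holds at all times, because $I$ is nonincreasing. Consider the maximal interval starting at $t_*$ on which all of \eqref{late} holds. On this interval Lemma \ref{L:barrier} keeps $D\le d^2\sigma^{2p}$, so
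\[
S_p\le D+\sigma^{2p}S_0\le2d^2\sigma^{2p}.
\]
Lemma \ref{L:iso} gives $C_0E\le d^2/2$ there. The first two conditions in \eqref{late} are thus strictly improved, and the interval is $[t_*,T)$. Lemma \ref{L:cont} now gives global existence and convergence.

For small $E_0$, the bound $I_0\le C_0E_0$ shows that $p^2E_0I_0(E_0+\sqrt{I_0})\le Cp^2E_0^{5/2}$. If $I_0\le p^{-2}$, the same expression is at most $2E_0$. This proves (a) and (b).
\end{proof}

\section{Appendix: the cluster estimate and the failure of monotonicity}

We begin with a planar estimate. For functions on $\R^2$ put
\[
\cN(v)^2=\sup\Big\{\int_{\R^2}|\psi|v^2\,dx:\ \|\psi\|_{W^{1,1}(\R^2)}\le1\Big\}.
\]
This is a translation-invariant norm which is monotone in $|v|$. Since $\int_\R\sup_{x_2}|\psi|\,dx_1\le\|\partial_2\psi\|_1$, we have
\begin{equation}\label{Nbound}
\cN(v)\le\|v\|_\infty,\qquad\cN(v)^2\le\sup_{x_1}\int_\R v^2\,dx_2 ,
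\end{equation}
and likewise with $x_1$ and $x_2$ exchanged.

\begin{lemma}\label{L:plane}
There is an absolute constant $\epsilon>0$ with the following property. Let $q,w\in C_c^\infty(\R^2)$ be real, with $\|q\|_{W^{2,1}}\le\epsilon$, and let $k\ge1$. Put $F=\Delta w+k^2(1+q)w$ and $U=\|w\|_2+k^{-1}\|F\|_2$. Then
\[
k^{-1/2}\|w\|_\infty+\cN(w)\le CU .
\]
\end{lemma}

\begin{proof}
Note that $\|q\|_\infty\le\|\partial_1\partial_2q\|_1\le\epsilon$. Choose real even functions $m_1,m_2\in C_c^\infty(\R^2)$ with $m_1+m_2=1$ near the unit circle, supported in $\{|\xi_2|\le0.9\}$ and $\{|\xi_1|\le0.9\}$ respectively. Let $m_0=1-m_1-m_2$. Denote by $\Pi_j$ the Fourier multiplier with symbol $m_j(\xi/k)$, and put $w_j=\Pi_jw$.

The symbol $m_0(\xi)/(1-|\xi|^2)$ is smooth and of order $-2$. Hence $w_0=G*(F-k^2qw)$ for a kernel with $\|G\|_1\le Ck^{-2}$ and $\|G\|_2\le Ck^{-1}$. It follows that
\begin{equation}\label{w0}
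\|w_0\|_\infty\le CU+C\epsilon\|w\|_\infty,\qquad\cN(w_0)\le CU+C\epsilon\,\cN(w).
\end{equation}

For $w_1$ consider the flux
\[
\Phi_1(x_1)=\int_\R\big(|\partial_1w_1|^2-|\partial_2w_1|^2+k^2(1+q)w_1^2\big)\,dx_2\ \ge\int_\R\big(|\partial_1w_1|^2+\tfrac1{10}k^2w_1^2\big)\,dx_2 .
\]
The inequality follows from the support of $m_1$ and the smallness of $q$. Define $\Phi_2$ from $w_2$ symmetrically, and let $Y^2=k^{-2}\max_j\sup\Phi_j$. By \eqref{Nbound} and \eqref{w0},
\begin{equation}\label{NY}
\cN(w_j)+k^{-1}\cN(\partial_jw_j)\le CY\quad(j=1,2),\qquad\cN(w)\le C(Y+U).
\end{equation}
The flux vanishes at infinity, and
\[
\Phi_1'=\int_\R\Big(2\partial_1w_1\big(\Pi_1F+k^2[q,\Pi_1]w\big)+k^2(\partial_1q)w_1^2\Big)dx_2 .
\]
The kernel $G_1$ of $\Pi_1$ satisfies $\int_{\R^2}|y||G_1(y)|\,dy\le C/k$, and
\[
\big|[q,\Pi_1]w(x)\big|\le\int_0^1\!\!\int_{\R^2}|y||G_1(y)|\,|\nabla q(x-sy)|\,|w(x-y)|\,dy\,ds .
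\]
Every translate of $|\nabla q|$ has $W^{1,1}$ norm at most $C\epsilon$. Cauchy--Schwarz with these weights therefore gives
\[
\sup\Phi_1\le Ck^2U^2+C\epsilon k\,\cN(\partial_1w_1)\,\cN(w)+C\epsilon k^2\cN(w_1)^2 .
\]
The corresponding bound holds for $\Phi_2$. By \eqref{NY}, $Y^2\le CU^2+C\epsilon Y(Y+U)$. Hence $Y\le CU$ and $\cN(w)\le CU$. Bernstein's inequality in one variable gives $\|w_j\|_\infty\le Ck^{1/2}Y$ for $j=1,2$. Together with \eqref{w0}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cluster}]
Use the parametrisation in \eqref{DM}. Let $\Psi:\R^2\to\Sph$ be an inverse stereographic projection, centred at an arbitrary point and isometric at the origin. For small $r>0$, the map $\tilde f(x)=r^{-1}f(\Psi(rx))$ is conformal on the disc $B_3$. Its metric $e^{2v}|dx|^2$ satisfies
\[
\|v\|_{L^\infty(B_3)}+\|D^2\tilde f\|_{L^2(B_3)}\le C(r+\sqrt E).
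\]
The frame $e_i=e^{-v}\partial_i\tilde f$ has $|De_i|\le C|D^2\tilde f|$, and
\[
-\Delta v=\partial_1e_1\cdot\partial_2e_2-\partial_2e_1\cdot\partial_1e_2 .
\]

We use the following consequence of \cite{CLMS} and \cite[Section 3]{MS}. For $\alpha,\beta\in W^{1,2}(\R^2)$, the equation $-\Delta v_1=\det(D\alpha,D\beta)$ has a solution with $\|v_1\|_\infty+\|D^2v_1\|_1\le C\|D\alpha\|_2\|D\beta\|_2$. Apply this componentwise to extensions of the $e_i$ minus their averages. The remaining part of $v$ is harmonic in $B_3$ and bounded by $C(r+\sqrt E)$. Hence $\|v\|_{W^{2,1}(B_2)}\le C(r+\sqrt E)$.

Let $q=\zeta(e^{2v}-1)$, where $\zeta\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Since $W^{2,1}\subset W^{1,2}\cap L^\infty$, we have $\|q\|_{W^{2,1}}\le C(r+\sqrt E)$. Fix $r$ and $\varepsilon_*$ so that this is at most $\epsilon$.

Now let $w$ have frequencies in $[k-1,k]$. Then $\|\nabla w\|_2+\|(L-k^2)w\|_2\le3k\|w\|_2$. If $rk<1$, elliptic regularity on $\Sph$ gives $\|w\|_\infty\le C\|w\|_2$, which implies both estimates for $w$. If $rk\ge1$, multiply $w(\Psi(rx))$ by a cut-off supported in $B_1$ and equal to $1$ on $B_{1/2}$. The product $\tilde w$ satisfies
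\[
\|\Delta\tilde w+(rk)^2(1+q)\tilde w\|_2\le Ck\|w\|_2 .
\]
Lemma \ref{L:plane} and a finite covering of $\Sph$ give both estimates for $w$. For the gradient, use the elliptic estimate $\|\nabla w\|_\infty\le C(k\|w\|_\infty+k^{-1}\|Lw\|_\infty)$, which carries over from the round sphere, and apply the supremum bound to $Lw$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:example}]
Consider radial graphs $e^{\rho(x)}x$, with $\rho$ small in $C^{2,1/2}(\Sph)$ and invariant under rotations about the $x_3$-axis and under $x_3\mapsto-x_3$. We do not normalise the volume. On invariant functions, the round operator $L_0$ has the simple eigenvalues $l(l+1)$, $l=0,2,4,\dots$. The eigenvalues $6$ and $20$ therefore continue to eigenvalues $\alpha_2,\alpha_4$ of $L$, with normalised eigenfunctions $\phi_2,\phi_4$, all depending smoothly on $\rho$.

The linearisation of $H$ at $\rho=0$ is $L_0-2$, which is invertible on invariant functions. For fixed $\tau$ and small $s$, the implicit function theorem gives a surface with
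\[
H=2+s\phi_2+\tau s^2\phi_4,\qquad\rho=\tfrac s4\,\phi_2|_{\rho=0}+O(s^2).
\]
It is smooth by elliptic regularity, and it does not depend on $p$. Since $\phi_2|_{\rho=0}$ is a multiple of $3x_3^2-1$, we have $|A^o|^2=cs^2(1-x_3^2)^2+O(s^3)$. The polynomial $(1-x_3^2)^2$ has a nonzero spherical harmonic component of degree four. Hence
\[
E=O(s^2),\qquad\int\phi_2H|A^o|^2=O(s^2),\qquad\int\phi_4H|A^o|^2=\beta s^2+O(s^3),
\]
where $\beta\ne0$ does not depend on $\tau$. Choose $\tau=\beta/40$, so that $\tau\beta-20\tau^2=\beta^2/80$. By \eqref{Edot},
\[
\dot E|_{t=0}=-\big(6+O(s)\big)s^2\alpha_2^p+\Big(\frac{\beta^2}{80}+O(s)\Big)s^4\alpha_4^p,
\]
with error terms independent of $p$. Take $s^2=1000\beta^{-2}(3/10)^p$. Then $ps\to0$ as $p\to\infty$, so $(\alpha_4/\alpha_2)^p=(1+o(1))(10/3)^p$. It follows that $\dot E|_{t=0}>0$ for all large $p$.
\end{proof}

\end{document}
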